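\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pv}{\mathbf{P}}
\newcommand{\Ev}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the ASEP fluctuation bounds]
{A short proof of the fluctuation bounds for the asymmetric simple
exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exclusion process, second class particle, current,
maximum principle, moment bound}
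\subjclass[2020]{60K35}

\begin{abstract}
We give a short proof of the theorem of Bal\'azs and Sepp\"al\"ainen
that a second class particle in the stationary asymmetric simple
exclusion process fluctuates on the scale $t^{2/3}$. Their microscopic
concavity coupling is not needed. One discrete maximum principle for
the basic coupling serves for both the upper and the lower bound.
\end{abstract}
\maketitle

\section{Introduction}

In the asymmetric simple exclusion process (ASEP), particles on $\Z$
try to step right at rate $p$ and left at rate $q$, and a step succeeds
only when its target is empty. Throughout, $p+q=1$ and $\theta=p-q>0$.

Bal\'azs and Sepp\"al\"ainen \cite{BS10} proved that in equilibrium a
second class particle deviates from its characteristic by order
$t^{2/3}$. They simplified the argument in \cite{BS09}, and that version
was developed further in \cite{BKS,BQS,S}. The method, a comparison of
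two nearby densities, goes back to \cite{CG,BCS}. Finer results have
since been reached by longer routes through the stochastic six vertex
model, among them the limit law of the current \cite{A} and exponential
tail bounds \cite{LS}.

We reprove the main theorem of \cite{BS09}. The only result about ASEP
that we quote is the invariance of Bernoulli measures. Four ideas are
taken over from \cite{BS09}: the use of a variance identity, a geometric
bound on the label of a second class particle, a Chebyshev estimate that
bounds the first moment in terms of itself, and a change of measure on
an interval of length of order $t^{2/3}$. The proof is shorter for three
reasons.

\medskip

(i) The upper bound involves current variances at two densities. In
\cite{BS09} they are compared through a formula for the mean of the
second class particle and a new coupling, called microscopic concavity,
that orders the second class particles of two systems. We estimate
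instead the {\sl supremum over all densities} of the first absolute
moment. This controls both variances at once, and neither the coupling
nor the formula is needed.

\medskip

(ii) The label bound of \cite{BS09} comes from an extra family of clocks
and a reversible walk in a changing environment. We obtain it by
induction over the rings of the original clocks. The same induction
gives a second inequality, which bounds the response of the mean current
to a change of initial density.

\medskip

(iii) This second inequality reduces the lower bound to a comparison of
{\sl mean} currents. The deviation estimates for two currents and a
label that \cite{BS09} uses at this stage are no longer required.

\medskip

We now set up the objects that appear in the theorem and its proof.

\medskip

{\bf Graphical construction.}
A configuration is an element $\om=(\om_i)$ of $\{0,1\}^\Z$. Every edge
$\{i,i+1\}$ carries a rate $1$ Poisson clock, and every ring carries a
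mark, {\sl right} with probability $p$ and {\sl left} with probability
$q$. The clocks, the marks and the initial configuration are
independent. If a ringing edge holds exactly one particle, that particle
is placed at the endpoint named by the mark. Otherwise nothing happens.
Almost surely the edges that do not ring during $[0,t]$ cut $\Z$ into
finite {\sl blocks}. Up to time $t$ each block evolves on its own
through finitely many rings, and this defines $\om(t)$.

\medskip

{\bf Initial distributions.}
For a profile $\alpha\in[0,1]^\Z$ we write $\Pv^\alpha$ and $\Ev^\alpha$
when the variables $\om_i(0)$ are independent with means $\alpha_i$.
A number $\rho\in[0,1]$ stands for the constant profile. Under
$\Pv^\rho$ the process is stationary \cite[Chapter VIII]{L}: at each
time $t$ the $\om_i(t)$ are i.i.d.\ Bernoulli($\rho$). To couple
different profiles we set $\om_i(0)=\ind\{U_i\le\alpha_i\}$, with common
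i.i.d.\ variables $U_i$ uniform on $(0,1)$.

\medskip

{\bf Basic coupling and second class particles.}
All exclusion processes in this paper use the same clocks and marks.
If $\eta(0)\le\om(0)$ coordinatewise, then $\eta(t)\le\om(t)$ for all
$t$. The sites where the two differ are the {\sl discrepancies}. A ring
conserves the number of discrepancies on its edge, so we can regard them
as particles that take nearest-neighbor steps and keep their order.

Given $\om(0)$ and a site $i$, start one process from $\om(0)$ with site
$i$ filled and another from $\om(0)$ with site $i$ emptied. Their only
discrepancy $Q_i(t)$ is the {\sl second class particle} of $\om$ started
at $i$. It does not depend on $\om_i(0)$. Write $Q=Q_0$. Under
$\Pv^\rho$, $Q_i(t)$ has the law of $i+Q(t)$.

\medskip

{\bf Current.}
For $x\in\Z$, the current $J_x(t)$ is the number of particles that start
in $(-\infty,0]$ and are in $(x,\infty)$ at time $t$, minus the number
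that start in $(0,\infty)$ and are in $(-\infty,x]$ at time $t$.
Equivalently, $J_0(t)$ is the net number of jumps from $0$ to $1$, and
\begin{equation}
J_{x-1}(t)-J_x(t)=\om_x(t).
\label{eq:grad}
\end{equation}
Thus $\abs{J_x(t)}$ is at most $\abs x$ plus a Poisson($t$) variable.
A superscript names the process when there are several. The second
description shows that for $\eta\le\om$ the difference
$J^\om_x(t)-J^\eta_x(t)$ is the current of the discrepancies.
Consequently
\begin{equation}
\begin{gathered}
\text{$J_x(t)$ is nondecreasing in $(\om_i(0))_{i\le0}$}\\
\text{and nonincreasing in $(\om_i(0))_{i\ge1}$.}
\end{gathered}
\label{eq:mono}
\end{equation}

\medskip

{\bf Flux and characteristic speed.}
Under $\Pv^\rho$ the mean net rate of jumps across an edge is
$\theta\rho(1-\rho)$. Its derivative $V^\rho=\theta(1-2\rho)$ is the
characteristic speed. By \eqref{eq:grad},
$\Ev^\rho J_x(t)=\theta\rho(1-\rho)t-\rho x$, and so for any two
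densities
\begin{equation}
\Ev^\lambda J_x(t)-\Ev^\rho J_x(t)
=(\lambda-\rho)(V^\rho t-x)-\theta t(\lambda-\rho)^2.
\label{eq:mean}
\end{equation}

Here is the result.

\begin{theorem}\label{th:main}
Let $0\le q=1-p<p\le1$.

{\rm (Upper bound)} There is an absolute constant $C_1<\infty$ such
that, for $0\le\rho\le1$, $1\le m<3$ and $t\ge1$,
\begin{equation}
\Ev^\rho\abs{Q(t)-V^\rho t}^m\le\frac{C_1}{3-m}\,t^{2m/3}.
\label{eq:UB}
\end{equation}

{\rm (Lower bound)} There are continuous functions
$t_0,C_2\colon(0,1)\to(0,\infty)$, determined by $p$, such that, for
$0<\rho<1$, $t\ge t_0(\rho)$ and every $m\ge1$,
\begin{equation}
\Ev^\rho\abs{Q(t)-V^\rho t}^m\ge C_2(\rho)\,t^{2m/3}.
\label{eq:LB}
\end{equation}
\end{theorem}

This is Theorem 1.1 of the arXiv version of \cite{BS09}, except that
there $C_1$ depends on $p$ and $\rho$ and diverges as $\rho$ approaches
$0$ or $1$. We derive \eqref{eq:LB} from a lower bound on a tail
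probability. This gives one constant for all $m$, whereas Jensen's
inequality applied to the case $m=1$ would give $C_2(\rho)^m$.
Together with Lemma \ref{lm:var}, the theorem shows that for $0<\rho<1$
the variance of $J_{\lfloor V^\rho t\rfloor}(t)$ has order $t^{2/3}$.

\medskip

{\bf Organization of the paper.}
Section \ref{sc:var} contains the variance identity and Section
\ref{sc:max} the maximum principle. Theorem \ref{th:main} is deduced
from them in Section \ref{sc:mom}.

\medskip

{\bf Further notation.}
We put $\N=\{1,2,\dotsc\}$, $y^+=\max\{y,0\}$ and $\tau=q/p$, with the
convention $0^0=1$. Note that
$\tau=(1-\theta)/(1+\theta)\le e^{-2\theta}$. The letter $C$ denotes
absolute constants, not necessarily equal.

\section{The variance identity}
\label{sc:var}

The following identity is well known; see \cite{FF,BS07,BS09}. We prove
it by comparing the current with a distant translate of itself, as was
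done for the KPZ equation in \cite{BQS,GK}.

\begin{lemma}\label{lm:var}
For $0\le\rho\le1$, $x\in\Z$ and $t\ge0$,
\[
\Var^\rho J_x(t)=\rho(1-\rho)\,\Ev^\rho\abs{Q(t)-x}.
\]
\end{lemma}

\begin{proof}
Let $\chi=\rho(1-\rho)$. If $\om^-$ starts from $\om(0)$ with site $i$
emptied, then $\om_j(t)=\om^-_j(t)+\om_i(0)\ind\{Q_i(t)=j\}$. The pair
$(\om^-,Q_i)$ is independent of $\om_i(0)$, so
\[
\Cov^\rho[\om_i(0),\om_j(t)]=\chi\,\Pv^\rho\{Q(t)=j-i\}.
\]
Hence the sums $S=\sum_{i=1}^n\om_i(0)$ and
$S'=\sum_{i=1}^n\om_{x+i}(t)$ have covariance
$\chi\Ev^\rho(n-\abs{Q(t)-x})^+$. By stationarity each has variance
$\chi n$.

Let $J=J_x(t)$, and let $J^{(n)}$ be the same current with the sites $0$
and $x$ replaced by $n$ and $x+n$. Conservation of particles gives
$J-J^{(n)}=S'-S$. Since $J^{(n)}$ has the law of $J$,
\[
\Var^\rho J-\Cov^\rho[J,J^{(n)}]=\tfrac12\Var^\rho(S'-S)
=\chi\,\Ev^\rho\min\{\abs{Q(t)-x},n\}.
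\]
Let $\xi_i$ consist of $\om_i(0)$ and the marked clock of $\{i,i+1\}$.
Then $J$ is a square-integrable function of the i.i.d.\ sequence
$(\xi_i)$, and $J^{(n)}$ is the same function of $(\xi_{i+n})$.
Approximating $J$ in $L^2$ by functions of finitely many $\xi_i$ shows
that $\Cov^\rho[J,J^{(n)}]\to0$. Let $n\to\infty$ and use monotone
convergence on the right.
\end{proof}

\section{A maximum principle for second class particles}
\label{sc:max}

Inequality \eqref{eq:geo} below is a form of the label bound of
\cite{BS09}. Inequality \eqref{eq:lin} is a weak, averaged form of
concavity. The two have a common proof.

\begin{lemma}\label{lm:max}
Let $\eta(0)\le\om(0)$ be deterministic, with set of discrepancies
$A\subseteq\N$. Fix $x\in\Z$ and $t\ge0$, and let
$N=J^\eta_x(t)-J^\om_x(t)$. Then $N\ge0$, and the second class particles
$Q_i$ of $\om$ satisfy
\begin{gather}
\Pv\{Q_1(t)>x\}\le\Ev\,\tau^N\quad\text{if $1\in A$},
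\label{eq:geo}\\
\Ev N\le\sum_{i\in A}\Pv\{Q_i(t)\le x\}.
\label{eq:lin}
\end{gather}
\end{lemma}

\begin{proof}
Let $X_1(s)<X_2(s)<\dotsb$ be the discrepancies at time $s$. They all
start in $\N$, so $N$ is the number of them in $(-\infty,x]$ at time
$t$. For $i=X_j(0)$, the process started from $\om(0)$ with site $i$
emptied stays between $\eta$ and $\om$. Therefore
$Q_i(s)=X_{L_j(s)}(s)$ for a label $L_j(s)$ with $L_j(0)=j$, and
\begin{equation}
Q_i(t)\le x\quad\Longleftrightarrow\quad L_j(t)\le N.
\label{eq:label}
\end{equation}

Call a ring {\sl idle} if both endpoints of its edge are discrepancies,
say $X_k$ and $X_{k+1}$. The label $L_j$ can change only at such a ring,
and only if $L_j\in\{k,k+1\}$. In that case the intermediate process has
one particle on the edge, and $Q_i$ is the other endpoint. So the mark
{\sl right} sets $L_j=k$, and the mark {\sl left} sets $L_j=k+1$.

Let $\cG$ be the $\sigma$-field that records the ring times, which rings
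are idle, and the marks of the rings that are not. It determines the
path of $(\eta,\om)$, and hence $N$. Altering the marks of idle rings
changes neither this path nor the set of idle rings. Thus, once the ring
times are given, conditioning on $\cG$ prescribes some of the finitely
many marks in each block and places no restriction on the others. Given
$\cG$, the idle marks are therefore still independent, with
probabilities $p$ and $q$.

Take the first edge to the right of both $1$ and $x$ that does not ring
during $[0,t]$, and let $K$ be the number of discrepancies to its left.
Then $N\le K<\infty$. Only finitely many rings up to time $t$ involve
$X_1,\dotsc,X_K$, and none involves both $X_K$ and $X_{K+1}$. For
$1\le j\le K$ put
\[
F^j_s(k)=\Pv\{L_j(s)\le k\mid\cG\},\qquad 0\le k\le K.
\]
An idle ring between $X_k$ and $X_{k+1}$, $1\le k<K$, acts on each of
these functions by
\[
F(k)\longmapsto F(k-1)+p\bigl(F(k+1)-F(k-1)\bigr)=qF(k-1)+pF(k+1),
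\]
and leaves the other values unchanged. This map is linear and preserves
order. It fixes the function $k\mapsto1-\tau^k$, and because $p>q$ it
does not decrease the function $k\mapsto k$. The inequalities
\[
F^1_s(k)\ge1-\tau^k\quad\text{(when $K\ge1$)},\qquad
\sum_{j=1}^KF^j_s(k)\ge k
\]
hold for $0\le k\le K$ at $s=0$, where $F^j_0(k)=\ind\{j\le k\}$. By
induction over the rings they hold at $s=t$. Set $k=N$, take
expectations and use \eqref{eq:label}.
\end{proof}

We apply the lemma to random initial data in the following two ways.

\begin{corollary}\label{co:max}
Let $x\in\Z$ and $t\ge0$.

{\rm (a)} Let $\eta\le\om$ be the stationary processes with densities
$\lambda\le\rho$, and let $D=J^\eta_x(t)-J^\om_x(t)$. Then
\[
\Pv^\rho\{Q(t)\ge x\}\le\Ev\,\tau^{D^+}.
\]

{\rm (b)} If the profiles $\alpha\le\beta$ agree on $(-\infty,0]$, then
\[
\Ev^\alpha J_x(t)-\Ev^\beta J_x(t)
\le\sum_{i\ge1}(\beta_i-\alpha_i)\,\Pv^\beta\{Q_i(t)\le x\}.
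\]
\end{corollary}

\begin{proof}
(a) Let $\om'(0)$ be $\om(0)$ with site $1$ filled. Let $\eta'(0)$ agree
with $\om(0)$ on $(-\infty,0]$, vanish at $1$, and agree with $\eta(0)$
on $[2,\infty)$. By \eqref{eq:mono}, $J^{\eta'}_x(t)\ge J^\eta_x(t)$ and
$J^{\om'}_x(t)\le J^\om_x(t)$. So the pair $\eta'\le\om'$ has
$N\ge D^+$. Apply \eqref{eq:geo} to this pair and average over the
initial data. The processes $\om'$ and $\om$ have the same $Q_1(t)$,
whose law is that of $1+Q(t)$.

(b) Give $\eta(0)\le\om(0)$ the profiles $\alpha\le\beta$ and average
\eqref{eq:lin}. The event $\{i\in A\}=\{\alpha_i<U_i\le\beta_i\}$ is
independent of $Q_i(t)$, because $Q_i(t)$ does not depend on $\om_i(0)$.
\end{proof}

\section{Moment bounds for the second class particle}
\label{sc:mom}

Fix $t\ge1$ and define
\[
\Psi=\sup_{0\le\rho\le1}\Ev^\rho\abs{Q(t)-V^\rho t},\qquad
\ell=\max\{t^{1/2},(\theta t)^{2/3}\}.
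\]
Then $1\le\ell\le t^{2/3}$. Also $\Psi\le3t<\infty$, since $Q$ jumps at
rate at most $2$ and $\abs{V^\rho}\le1$.

\subsection{Upper bound}

We bound the tails of $Q(t)$ in terms of $\Psi$, uniformly in the
density. The comparison with a free random walk in Case 2 below is
borrowed from \cite{BQS,S}.

\begin{lemma}\label{lm:tail}
For $0\le\rho\le1$ and $u\ge4\ell$,
\[
\Pv^\rho\{\abs{Q(t)-V^\rho t}\ge u\}\le\frac{C\ell^3(\Psi+u)}{u^4}.
\]
\end{lemma}

\begin{proof}
The map $(\om_i)\mapsto(1-\om_{-i})$ preserves the dynamics and turns
$(\rho,Q,V^\rho)$ into $(1-\rho,-Q,-V^\rho)$. So it is enough to bound
$\Pv^\rho\{Q(t)\ge V^\rho t+u\}$. Since $u\ge4$, there is an integer $x$
such that
\[
v=x-V^\rho t\in[u/4,\,u/2].
\]
We shall use that $\theta^2t^2\le\ell^3$ and $t^2\le\ell^4\le\ell^3u$.

\medskip

{\bf Case 1.} $x\le\theta t$.

\medskip

Here $v\le2\rho\theta t$, so $\lambda=\rho-v/(2\theta t)$ is a density.
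It satisfies $V^\lambda t=x$. Let $D$ be as in Corollary
\ref{co:max}(a), and let $\mu=\Ev D$. By \eqref{eq:mean} and Lemma
\ref{lm:var},
\begin{gather*}
\mu=\frac{v^2}{4\theta t}\ge\frac{u^2}{64\theta t},\\
\Var D\le2\Var^\lambda J_x(t)+2\Var^\rho J_x(t)
\le\tfrac12\Psi+\tfrac12(\Psi+v)\le\Psi+u.
\end{gather*}
Moreover $\tau^{\mu/2}\le e^{-\theta\mu}\le(\theta\mu)^{-2}$. Corollary
\ref{co:max}(a) and Chebyshev's inequality now give
\begin{align*}
\Pv^\rho\{Q(t)\ge x\}&\le\Pv\{D\le\mu/2\}+\tau^{\mu/2}\\
&\le\frac{4(\Psi+u)}{\mu^2}+\frac1{(\theta\mu)^2}
\le C\,\frac{\theta^2t^2(\Psi+u)+t^2}{u^4}.
\end{align*}
This suffices because $x\le V^\rho t+u$.

\medskip

{\bf Case 2.} $x>\theta t$.

\medskip

Whatever its surroundings, $Q$ jumps right at rate at most $p$ and left
at rate at least $q$. By adding right jumps and deleting left jumps we
obtain a random walk $W\ge Q$ with $W(0)=0$ and rates exactly $p$ and
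$q$. It satisfies $\Ev(W(t)-\theta t)^4=3t^2+t\le4t^2$. Since
$V^\rho t+u\ge x+u/2>\theta t+u/2$,
\[
\Pv^\rho\{Q(t)\ge V^\rho t+u\}\le\Pv\{W(t)-\theta t\ge u/2\}
\le\frac{64t^2}{u^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
For $r\ge4$, integrate Lemma \ref{lm:tail} over $u\ge r\ell$ and take
the supremum over $\rho$:
\[
\Psi\le r\ell+\frac{C}{3r^3}\,\Psi+\frac{C}{2r^2}\,\ell.
\]
Choose an absolute constant $r$ for which the coefficient of $\Psi$ on
the right is at most $1/2$. As $\Psi$ is finite, we get $\Psi\le C\ell$.
Lemma \ref{lm:tail} then gives
\[
\Pv^\rho\{\abs{Q(t)-V^\rho t}\ge u\}\le C\ell^3/u^3
\]
for $u\ge4\ell$, and hence for all $u>0$ once $C\ge64$. For $1\le m<3$
it follows that
\begin{equation}
\Ev^\rho\abs{Q(t)-V^\rho t}^m
\le\ell^m+Cm\ell^3\int_\ell^\infty u^{m-4}\,du
\le\frac{C_1}{3-m}\,\ell^m,
\label{eq:UBell}
\end{equation}
with $C_1=2+3C$. Since $\ell\le t^{2/3}$, this proves \eqref{eq:UB}.
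\end{proof}

\subsection{Lower bound}

By \eqref{eq:mean}, raising the density lowers the mean current near the
characteristic. Corollary \ref{co:max}(b) attributes this loss to second
class particles that travel far to the left.

\begin{proposition}\label{pr:LB}
Let $0<\rho<1$, and let $u$ be a positive integer such that
$\Psi\le u\le(1-\rho)\theta t/3$. Then
\[
\Pv^\rho\{Q(t)<V^\rho t-u\}\ge
\frac1{36}\exp\Bigl(-\frac{54u^3}{\rho(1-\rho)\theta^2t^2}\Bigr).
\]
\end{proposition}

Bounds of the same shape are known for exit points in last-passage
percolation; see \cite{EJS} and the references there.

\begin{proof}
Set
\[
\eps=\frac{3u}{\theta t},\qquad\lambda=\rho+\eps\le1,\qquad n=6u,\qquad
x=\lceil V^\rho t\rceil-u.
\]
Then $V^\lambda t=V^\rho t-n$ and $V^\rho t-u\le x\le V^\rho t$. By
\eqref{eq:mean},
\[
\Ev^\rho J_x(t)-\Ev^\lambda J_x(t)
=\theta t\eps^2-\eps(V^\rho t-x)\ge2u\eps.
\]
Raise the initial density from $\rho$ to $\lambda$ in three steps: first
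on $[1,n]$, then on $(-\infty,0]$, and last on $(n,\infty)$. Let
$\alpha=\rho+\eps\ind_{[1,n]}$ be the profile after the first step. By
\eqref{eq:mono}, the second step does not lower the mean current.
Corollary \ref{co:max}(b) bounds the loss in the other two. After
division by $\eps$,
\[
2u\le\sum_{i=1}^n\Pv^\alpha\{Q_i(t)\le x\}
+\sum_{i>n}\Pv^\lambda\{Q_i(t)\le x\}.
\]
The last sum equals $\Ev^\lambda(x-n-Q(t))^+$. Since
$x-n\le V^\lambda t$, it is at most $\Psi\le u$. The first sum is
therefore at least $u$, and so $\Pv^\alpha\{Q_i(t)\le x\}\ge1/6$ for
some $i\in[1,n]$.

The density $f=d\Pv^\alpha/d\Pv^\rho$ is a product of $n$ independent
one-site factors, and
\[
\Ev^\rho f^2
=\Bigl(\frac{\lambda^2}{\rho}+\frac{(1-\lambda)^2}{1-\rho}\Bigr)^n
=\Bigl(1+\frac{\eps^2}{\rho(1-\rho)}\Bigr)^n
\le\exp\Bigl(\frac{54u^3}{\rho(1-\rho)\theta^2t^2}\Bigr).
\]
By the Cauchy--Schwarz inequality,
\[
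\frac1{36}\le\Ev^\rho f^2\cdot\Pv^\rho\{Q_i(t)\le x\}
=\Ev^\rho f^2\cdot\Pv^\rho\{Q(t)\le x-i\}.
\]
The claim follows because $x-i\le x-1<V^\rho t-u$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Define the continuous functions
\[
t_0(\rho)=\Bigl(\frac{6C_1}{(1-\rho)\theta}\Bigr)^3,\qquad
C_2(\rho)=\frac1{36}
\exp\Bigl(-\frac{432\,C_1^3}{\rho(1-\rho)\theta^2}\Bigr).
\]
Let $t\ge t_0(\rho)$ and $u=\lceil C_1t^{2/3}\rceil$. Since $C_1\ge1$ we
have $t\ge1$, and \eqref{eq:UB} gives
\[
\max\{\Psi,t^{2/3}\}\le u\le2C_1t^{2/3}\le(1-\rho)\theta t/3.
\]
Proposition \ref{pr:LB} then yields
$\Pv^\rho\{\abs{Q(t)-V^\rho t}\ge t^{2/3}\}\ge C_2(\rho)$. This implies
\eqref{eq:LB} for every $m\ge1$ and completes the proof of Theorem
\ref{th:main}.
\end{proof}

The argument also covers weak asymmetry, which is treated in
\cite{BQS,S}. If $t\ge(6C_1/(1-\rho))^3\theta^{-4}$, then
$\ell=(\theta t)^{2/3}$, and Proposition \ref{pr:LB} applies with
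$u=\lceil C_1\ell\rceil$. Together with \eqref{eq:UBell}, it gives both
bounds of Theorem \ref{th:main} with $(\theta t)^{2m/3}$ in place of
$t^{2m/3}$, and with constants that do not depend on $\theta$.

\end{document}
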